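\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\Hn{\mathcal{H}_0}
\def\cC{\mathcal{C}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption A}

\title{The Most Powerful Test of Long-Horizon Return Predictability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotic power envelope for tests of long-horizon return predictability that allow short-run predictability of arbitrary form. Under the null hypothesis, the log price is a linear trend plus a martingale plus a transitory component of root mean square at most $M$. The envelope is determined by an explicit maximum over horizons involving the variance of the long-horizon expected return. It is attained by a geometrically weighted long-horizon regression, whose size is controlled for every predictor. In the pure-jump model of Hsieh, Hurvich and Soulier, with memory parameter $d$ and sample size $T$, the optimal horizon is an explicit multiple of $\sqrt T$ and the smallest detectable drift is an explicit multiple of $T^{-(1+2d)/4}$. A test based on realized variance reaches this threshold, constant included, without knowing any model parameter.
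\end{abstract}

\section{Introduction}

Much of the evidence that stock returns are predictable comes from long horizons. Fama and French (1988) and Campbell and Shiller (1988) regressed multi-year returns on past returns and on valuation ratios, and Bandi and Perron (2008) used past realized variance. Hodrick (1992), Stambaugh (1999) and Valkanov (2003) showed that overlapping observations and persistent predictors distort the usual inference.

Whether a long horizon gains anything once these distortions are removed is less settled. Campbell (2001) and Mark and Sul (2004) found power advantages in parts of the parameter space of an autoregressive model. Boudoukh, Richardson and Whitelaw (2008) argued that long-horizon estimates largely repeat the information in short-horizon ones. Xu (2020) showed that a test derived from the one-period model dominates a popular long-horizon test. Optimal and nearly optimal tests were obtained by Jansson and Moreira (2006), Elliott, M\"uller and Watson (2015) and Werker and Zhou (2022) for an autoregressive predictor, and Faust (1992) identified alternatives against which variance ratios are optimal. In these optimality results, the null hypothesis of no predictability concerns the one-period return. A rejection need not say anything about long horizons.

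Sizova (2013) showed that with a long-memory predictor, the correlation between future returns and the aggregated predictor can stay positive as the horizon grows. Hsieh, Hurvich and Soulier (2022), henceforth HHS, obtained this effect for realized variance in a transaction-level model. Under their null hypothesis returns are predictable for a few days, but not in the long run. They proposed a horizon $T^\kappa$ and derived the null distribution of their statistic for $\kappa<1/3$. This leaves three questions. How much power can any test have against a null hypothesis that permits short-run predictability? Is a long-horizon regression the right test? Which horizon should it use?

We answer these questions for a model-free null hypothesis: the log price stays within root mean square distance $M$ of a martingale with drift. This is the permanent--transitory description of prices in Summers (1986), Fama and French (1988) and Hasbrouck (1993), with a bound on the size of the transitory part and no assumption on its dynamics.

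Our contributions are as follows. Let $V(H)$ be the variance of the expected return over a geometric horizon with mean $H$, and let $\sigma^2$ be the variance of the one-period return innovation. For a broad class of alternatives with weak, persistent predictability, we prove that the largest asymptotic power of a level-$\alpha$ test is $\Phi(\Delta-z_\alpha)$, where $z_\alpha=\Phi^{-1}(1-\alpha)$ and
\[
 \Delta^2=\lim_{T\to\infty}\frac{T}{\sigma^2}\,\sup_{H>1}\left\{\frac{V(H)}{H^2}-\frac{M^2}{H(H-1)}\right\}.
\]
A long-horizon regression at the maximizing $H$ attains this power. Its size is controlled with no assumption on the predictor. In the model of HHS we evaluate the optimal horizon and the detection threshold in closed form. We then construct a test that reaches the threshold from daily returns alone. No test has a lower threshold, even one that observes every transaction and the latent intensity. To our knowledge, no power envelope was previously known for a null hypothesis of this kind.

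Several ingredients come from earlier work. The decomposition into a martingale and a transitory part is due to Gordin (1969) and Beveridge and Nelson (1981), and its discounted version appears in Kipnis and Varadhan (1986). Our optimal weights solve the classical quadratic adjustment cost problem, which G\^arleanu and Pedersen (2013) applied to trading. The link between trading costs and nearby martingales goes back to Jouini and Kallal (1995); see Bayraktar et al.\ (2026) for a quadratic version. Testing a convex hypothesis through its closest point, with a correction for worst-case bias, follows Donoho (1994) and Armstrong and Koles\'ar (2018); Kania et al.\ (2025) study related problems of tolerant testing. Fixing the observed information to obtain a normal limit is an idea of Lai and Siegmund (1983). The difficulty here is that both the test weights and the least favorable transitory component must be nonanticipating, while the returns are neither Gaussian nor homoskedastic.

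Section \ref{sec:model} presents the null hypothesis and the price model. Section \ref{sec:pred} computes the distance from a return process to the null hypothesis. Section \ref{sec:inf} contains the tests and the main theorems. We compare our results with those of HHS in Section \ref{sec:comp} and conclude in Section \ref{sec:concl}. All proofs are in the Appendix.

\section{The Model}\label{sec:model}

We observe returns $r_1,\dots,r_T$ and possibly other series. All are adapted to a filtration $(\F_t)$, which may also contain latent variables. We write $\E_t=\E[\,\cdot\mid\F_t]$, $R_{t,t+H}=r_{t+1}+\dots+r_{t+H}$ and $\nabla s_t=s_t-s_{t-1}$. The $L^q$ norm is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$.

\subsection{The Null Hypothesis}

A sequence of laws $(Q_T)$ belongs to $\Hn(M)$ if, under $Q_T$,
\begin{equation}\label{eq:null}
 r_t=m+u_t+\nabla s_t,\qquad t=1,\dots,T,
\end{equation}
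where $m$ is a constant that may depend on $T$, $(u_t)$ is a martingale difference sequence, $(s_t)$ is adapted, and
\begin{equation}\label{eq:null2}
 Q_T\Big(\sum_{t=0}^T s_t^2\le M^2T\Big)\to1,\qquad \frac1T\sum_{t=0}^{T-1}\E_tu_{t+1}^4=O_p(1).
\end{equation}
A test has \emph{asymptotic level} $\alpha$ if the upper limit of its rejection probability is at most $\alpha$ along every such sequence. Neither stationarity nor mixing is assumed.

The component $s_t$ may represent microstructure noise, delayed price adjustment or a fad. If $\|s_t\|\le M$ for all $t$, then $\|\E_tR_{t,t+H}-Hm\|\le2M$ for all $H$. Hence, when $\var(R_{t,t+H})$ grows linearly, the correlation of $R_{t,t+H}$ with any predictor is $O(H^{-1/2})$. Some bound on $s_t$ is necessary, since any integrable return process has the form \eqref{eq:null} with $s_t$ equal to its accumulated conditional mean.

\subsection{The Pure-Jump Log Price Model}

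Our main example is the model of HHS. Let $B$ be a standard fractional Brownian motion with Hurst index $d+\frac12$, where $0\le d<\frac12$, and let $Z(t)=B(ct)-B(ct-1)$ with $c>0$. Transactions follow a Cox process $N$ with intensity $\lambda\rme^{Z(t)}$, and
\begin{equation}\label{eq:cox}
 \log P(t)=\sum_{k=1}^{N(t)}(\mu+e_k),\qquad r_t=\log P(t)-\log P(t-1).
\end{equation}
Here $\mu>0$, and the $e_k$ are i.i.d., independent of $(N,Z)$, with mean zero and variance $\sigma_e^2>0$. We assume that they have all moments. We put $\bar\lambda=\lambda\rme^{1/2}$. The $\sigma$-field $\F_t$ is generated by the transactions up to time $t$ and the increments of $B$ up to time $ct$.

If $d=0$, then $r_{t+k}$ is independent of $\F_t$ for $k>1+1/c$. So \eqref{eq:null} holds with the finite sum $s_t=-\sum_{k\ge1}\E_t(r_{t+k}-m)$, where $m=\E r_t$. The null hypothesis of HHS therefore lies in $\Hn(M)$ for every $M>\|s_0\|$.

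\section{Return Predictability}\label{sec:pred}

In this section the returns are square integrable and stationary, jointly with the filtration. Let $m=\E r_t$ and $g_t=\E_tr_{t+1}-m$. For real $H>1$, put $\rho=1-1/H$ and $\theta=H(H-1)$, and define
\[
 y_t=\E_t\sum_{k\ge0}\rho^k(r_{t+1+k}-m),\qquad V(H)=\|y_0\|^2 .
\]
Thus $y_t$ is the centered expected return over a geometric horizon with mean $H$. The predictability that cannot be attributed to a transitory component of size $M$ is
\[
 \delta(M)=\inf\big\{\|g_0-\E_0\nabla s_1\|:\ (s_t)\text{ stationary and adapted},\ \|s_0\|\le M\big\}.
\]
It depends on the return process only through the function $V$.

\begin{theorem}\label{thm:dist}
For every $M>0$,
\begin{equation}\label{eq:dual}
 \delta(M)^2=\sup_{H>1}\left\{\frac{V(H)}{H^2}-\frac{M^2}{H(H-1)}\right\}.
\end{equation}
Suppose that the supremum is attained at $H$, and let
\begin{equation}\label{eq:as}
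 a_t=H^{-2}\sum_{j\ge0}\rho^jy_{t-j},\qquad s_t=-\theta\nabla a_t .
\end{equation}
Then $g_t=a_t+\E_t\nabla s_{t+1}$, $\|s_0\|=M$ and $\|a_0\|=\delta(M)$.
\end{theorem}

\section{Statistical Inference on Return Predictability}\label{sec:inf}

\subsection{A Test That Is Valid for Every Predictor}

Let $L=\lfloor T^{1/4}\rfloor$ and $n=\lfloor T^{3/4}\rfloor$. Define a taper, a mean and a local contrast by
\[
 h_t=\min\Big\{1,\Big(\frac tn-1\Big)_+,\Big(\frac{T-t}n-1\Big)_+\Big\},\quad
 \hat m=\frac{\sum_t h_tr_{t+1}}{\sum_t h_t},\quad
 D_t=\frac{R_{t,t+L}-R_{t+L,t+2L}}{\sqrt{2L}} .
\]
A \emph{weight sequence} is any adapted sequence $(w_t)$ that vanishes wherever $h_t$ does. Our statistic is
\begin{equation}\label{eq:S}
 S(w)=\sum_tw_t(r_{t+1}-\hat m)-M\Big\{T\sum_t(\nabla w_t)^2\Big\}^{1/2}-\frac{\log T}{\sqrt T}\Big|\sum_tw_t\Big| .
\end{equation}
The second term bounds the contribution of the transitory component. The third bounds the effect of estimating the mean. The test $\phi(w)$ rejects if $S(w)>z_\alpha$ and
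\begin{equation}\label{eq:checks}
 \Big|\sum_tw_t^2D_t^2-1\Big|\le\frac1{\log T},\qquad \max_t|w_t|\le T^{-9/20},\qquad \max_t|\nabla w_t|\le T^{-19/20}.
\end{equation}
These conditions check from the data that the weights are correctly scaled and change slowly.

\begin{theorem}\label{thm:size}
For every weight sequence, $\phi(w)$ has asymptotic level $\alpha$ on $\Hn(M)$. This remains true if $M=M_T\le\log T$.
\end{theorem}

\subsection{The Power Envelope}

Let $(P_T)$ be a sequence of stationary laws as in Section \ref{sec:pred}, with distances $\delta_T(\cdot)$. Put $\varepsilon_{t+1}=r_{t+1}-\E_tr_{t+1}$ and $\sigma_T^2=\E\varepsilon_1^2$. We call a random variable $X$ depending on $T$ \emph{tame} if for every $q$ there is a constant $C_q$ with $\|X\|_q\le C_q(\log T)^{C_q}$. We call it \emph{negligible} if $\|X\|_1=O(T^{-\gamma})$ for some $\gamma>0$. For families of variables, these bounds are meant uniformly.

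\begin{assumption}\ 
\begin{enumerate}[{\upshape({A}1)}]
\item The variables $\varepsilon_1$ and $1/\E_0\varepsilon_1^2$ are bounded in every $L^q$, $\sigma_T\to\sigma>0$, and $L^{-1}\sum_{t=1}^L\varepsilon_t^2-\sigma_T^2$ is negligible.
\item $\sqrt T\delta_T(M)/\sigma\to\Delta\in(0,\infty)$. For some $M_0\in(0,M)$, all $M'\in[M_0,M]$ and all large $T$, the supremum in \eqref{eq:dual} for $M'$ is attained at a horizon $H_T(M')$ such that $H_T(M')/\sqrt T$ lies in a fixed compact subset of $(0,\infty)$.
\item At each of these horizons, $y_0$ and $T^\gamma(y_1-\E_0y_1)$ are tame for some $\gamma>0$. Moreover, $T^{-1}\sum_{t=1}^Ty_t$ and $T^{-1}\sum_{t=1}^Ty_ty_{t-k}-\E y_0y_{-k}$, $k\ge0$, are negligible.
\end{enumerate}
\end{assumption}

Condition (A2) places the alternative at the edge of detectability. Condition (A3) says that one period brings little news about the long-horizon expected return, and that the first two moments of this expected return can be estimated. The assumption allows jumps, long memory in volatility, and correlation between the innovations of the return and the predictor. We verify it below in two models.

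\begin{theorem}\label{thm:env}
Let Assumption A hold.
\begin{enumerate}[\upshape(i)]
\item For every $\F_T$-measurable test of asymptotic level $\alpha$ on $\Hn(M)$, the upper limit of the power under $P_T$ is at most $\Phi(\Delta-z_\alpha)$.
\item Let $a_t$ be given by \eqref{eq:as} at $H=H_T(M)$, and let $w_t=h_ta_t/(\sigma_T\sqrt T\|a_0\|)$. Then the power of $\phi(w)$ converges to $\Phi(\Delta-z_\alpha)$.
\end{enumerate}
\end{theorem}

The test in (ii) is a long-horizon regression. Reversing the order of summation, as in Hodrick (1992), gives
\[
 \sum_th_ta_t(r_{t+1}-\hat m)=H^{-2}\sum_ty_t\sum_{k\ge0}\rho^kh_{t+k}(r_{t+1+k}-\hat m),
\]
the cross-product of overlapping long-horizon returns with the predictor $y_t$. The envelope involves only the average variance $\sigma^2$, so weighting by conditional variances cannot improve on it. For the standard autoregressive predictor it has a closed form.

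\begin{corollary}\label{cor:ar}
Let $g_t$ be a stationary AR(1) process with coefficient $1-1/(\tau\sqrt T)$ and variance $G^2/T$, where $G\tau>M$. Suppose that its innovations and the $\varepsilon_t$ form i.i.d.\ Gaussian pairs generating the filtration, with any correlation and with $\var(\varepsilon_t)=\sigma^2$. Then Assumption A holds, and
\[
 \sigma^2\Delta^2=\big\{G^{2/3}-(M/\tau)^{2/3}\big\}^3,\qquad
 H_T(M)\sim\frac{\tau\sqrt T}{(G\tau/M)^{2/3}-1}.
\]
\end{corollary}

The coefficient of $\sqrt T$ in this horizon tends to zero with $M$. It is the allowance for transitory predictability that makes a long horizon optimal.

\subsection{An Adaptive Test Based on Realized Variance}

The weights in Theorem \ref{thm:env}(ii) depend on the alternative, and in model \eqref{eq:cox} they involve the latent intensity. We now replace them by weights computed from squared daily returns. The user chooses $\alpha$, $M$ and a target power $\Phi(\Delta-z_\alpha)$ with $\Delta>0$.

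Fix a sequence $F_1,F_2,\dots$ that is dense in $C_c^\infty(0,\infty)$ for the norm $\|F\|+\|F''\|$. Let $\mathcal D_T$ consist of those $F_i$ with $i\le\log T$, support in $(0,\log T)$, $\sup|F_i'''|\le\log T$ and $\|F_i\|\ge1/\log T$. Each $F\in\mathcal D_T$ defines a weighted realized variance
\[
 X_t=\sum_{j\ge0}\Big\{F\Big(\frac{j+1}{\sqrt T}\Big)-F\Big(\frac j{\sqrt T}\Big)\Big\}r_{t-j}^2 .
\]
Let $\langle\cdot\rangle$ denote the average over $n/3<t\le2n/3$, and put
\[
 \hat J_0^2=\langle X_t^2\rangle,\qquad \hat J_1^2=T\langle(\nabla X_t)^2\rangle,\qquad
 \hat\cC=\langle X_tr_{t+1}^2\rangle,\qquad \hat\sigma^2=\langle D_t^2\rangle .
\]
Select the $F\in\mathcal D_T$ that maximizes $\hat\cC/(M\hat J_1+\Delta\hat\sigma\hat J_0)$, and for this $F$ set
\[
 \hat w_t=\frac{h_tX_t}{\hat\sigma\hat J_0\sqrt T}.
\]
If any of these quantities is undefined, set $\hat w=0$. The selection is $\F_n$-measurable, so Theorem \ref{thm:size} applies to $\phi(\hat w)$.

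\begin{theorem}\label{thm:cox}
Consider model \eqref{eq:cox} with $0<d<\frac12$ and $\mu=\mu_T$. Let $\sigma^2=\bar\lambda\sigma_e^2$ and
\[
 H_T^*=\frac{M\sqrt T}{\sigma\Delta}\sqrt{\frac{1+2d}{1-2d}},\qquad
 \mu_T^*=\frac{2M\,c^{1/2-d}\,(H_T^*)^{-1/2-d}}{\bar\lambda\sqrt{(1-2d)\,\Gamma(2d+2)\,(1-\cos\pi d)}} .
\]
\begin{enumerate}[\upshape(i)]
\item If $\mu_T=\varkappa\mu_T^*$ with $\varkappa>0$, then Assumption A holds and the power envelope is
\[
 \Phi\big(\varkappa^{2/(1+2d)}\Delta-z_\alpha\big).
\]
For $\varkappa=1$, the optimal horizon satisfies $H_T(M)\sim H_T^*$. For $\varkappa<1$, no test of asymptotic level $\alpha$ reaches the target power, even if $N$ and $Z$ are observed.
\item If $\mu_T=\varkappa\mu_T^*$ with $\varkappa>1$, the lower limit of the power of $\phi(\hat w)$ is at least $\Phi(\Delta-z_\alpha)$.
\item If $\mu_T$ is bounded, $M=M_T\le\log T$ and $\mu_TT^{(1+2d)/4}/(1+M_T)\to\infty$, the power of $\phi(\hat w)$ tends to one.
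\end{enumerate}
\end{theorem}

If only consistency is wanted, $M$ need not be known. The next statement follows at once from Theorems \ref{thm:size} and \ref{thm:cox}(iii).

\begin{corollary}\label{cor:cons}
Take $M_T=\log T$. Then $\phi(\hat w)$ has asymptotic level $\alpha$ under every fixed process \eqref{eq:null} with $\sup_t(\E s_t^2+\E u_t^4)<\infty$, including model \eqref{eq:cox} with $d=0$. It is consistent against model \eqref{eq:cox} for all $0<d<\frac12$ and $\mu>0$.
\end{corollary}

\section{Comparison with Hsieh, Hurvich and Soulier (2022)}\label{sec:comp}

The null limit theorem of HHS uses the fact that returns are finitely dependent when $d=0$, and their statistic skips a number of returns determined by $c$. They support consistency by a population limit and by simulation, but give no limit theorem for the statistic when $d>0$. Corollary \ref{cor:cons} provides a provably consistent test of their hypotheses that needs no knowledge of the range of dependence.

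Our results also single out $\kappa=1/2$ in their power-law framework. Let $(w_t)$ be any stationary adapted process with $\|w_0\|=1$. Its time scale is $\tau=1/\|\nabla w_0\|$, which for the weights implicit in the statistic of HHS has the order of the aggregation horizon. Choose $H$ with $H(H-1)=\tau^2$. Then $\|w_0-\rho w_{-1}\|=\sqrt2/H$, and $\E w_0g_0=\E(w_0-\rho w_{-1})y_0\le\sqrt{2V(H)}/\tau$. Hence the population counterpart of \eqref{eq:S} satisfies
\[
 \frac{\sqrt T}\sigma\big(\E w_0g_0-M\|\nabla w_0\|\big)\le\frac{\sqrt T}{\sigma\tau}\big(\sqrt{2V(H)}-M\big).
\]
When $\mu_T$ is a fixed multiple of $\mu_T^*$, we show below that $V(H)\le C(H/\sqrt T)^{1+2d}$. The right side is therefore eventually negative if $\tau/\sqrt T\to0$, and it tends to zero if $\tau/\sqrt T\to\infty$. At shorter horizons a transitory component can mimic the signal, and at longer horizons sampling error hides it.

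\section{Conclusion}\label{sec:concl}

When the null hypothesis allows a transitory component of given size, a long-horizon regression is an asymptotically most powerful test of predictability. Its horizon and its power can be read from the function $V$. In the pure-jump long-memory model the optimal horizon has order $\sqrt T$, and daily realized variance suffices to reach the exact detection threshold.

These optimality statements concern $\Hn(M)$, which contains nonstationary laws. More power may be available against a smaller, parametric null hypothesis. The results are asymptotic, and the exponents in $L$, $n$ and \eqref{eq:checks} were chosen to simplify the proofs. We have not studied their calibration in finite samples.

\appendix
\section*{Appendix}
\section{Proofs}

Throughout, $b=\sqrt T$ and $\ell=\lfloor T^{3/8}\rfloor$. The constants $C$ and $\gamma>0$ may change from line to line. We write $X\approx Y$ if $X-Y$ is negligible. By H\"older's inequality, a tame negligible variable remains negligible after multiplication by a tame one. The maximum of $T$ tame variables is $O_p(T^\eta)$ for every $\eta>0$.

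We use Burkholder's inequality and the following standard facts (Hall and Heyde 1980; van der Vaart 1998, Chapters 6 and 15).

\emph{Martingale facts.} Let $\Xi$ be the sum of a martingale difference array and $[\Xi]$ the sum of its conditional variances. Then $P(|\Xi|>x,\ [\Xi]\le v)\le v/x^2$. Suppose that, in probability, $[\Xi]$ tends to a constant $v$ and the sum of the conditional fourth moments tends to zero. Then $\Xi\Rightarrow N(0,v)$, and the sum of the squared differences tends to $v$ in probability.

\emph{Le Cam's lemmas.} Suppose that $\log(\rmd Q_T/\rmd P_T)\Rightarrow N(-v/2,v)$ under $P_T$. Then $P_T(A_T)\to0$ implies $Q_T(A_T)\to0$. Moreover, a test whose rejection probability under $Q_T$ has upper limit at most $\alpha$ has asymptotic power at most $\Phi(\sqrt v-z_\alpha)$ under $P_T$.

\subsection*{Proof of Theorem \ref{thm:dist}}

Identify stationary adapted processes with elements of $L^2(\F_0)$. The lag operator $Uw_0=w_{-1}$ is an isometry of this space, with adjoint $U^*w_0=\E_0w_1$. Thus $\nabla=I-U$ and $\nabla^*s=-\E_0\nabla s_1$. Since $U^*U=I$, $\theta=H^2\rho$ and $H^2(1+\rho^2)=1+2\theta$,
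\[
 I+\theta\nabla^*\nabla=H^2(I-\rho U^*)(I-\rho U).
\]
Define $a$ and $s$ by \eqref{eq:as} for any $H>1$. As $y=(I-\rho U^*)^{-1}g$, we have $a=(I+\theta\nabla^*\nabla)^{-1}g$. This is the identity $g=a-\nabla^*s$. It also gives
\[
 V(H)/H^2=\E a_0g_0=\|a\|^2+\omega\|s\|^2,\qquad \omega=1/\theta .
\]
The relation $\nabla a+\omega s=0$ is the first-order condition for minimizing the convex function $s'\mapsto\|g+\nabla^*s'\|^2+\omega\|s'\|^2$. Its minimum is therefore $K(\omega)=V(H)/H^2$. In particular $K(\omega)-\omega M^2\le\delta(M)^2$ for all $\omega>0$.

The norm $\|s\|$ is continuous in $\omega$, and $\omega\|s\|^2\le\|g\|^2$. So either $\|s\|=M$ for some $\omega$, or $\|s\|<M$ for all $\omega$. In the first case $\delta(M)^2\le\|a\|^2=K(\omega)-\omega M^2$. In the second case $\delta(M)^2\le K(\omega)$ for all $\omega$, and we let $\omega\to0$. This proves \eqref{eq:dual}.

Finally, $K$ is differentiable, and $K(\omega')\le\|a\|^2+\omega'\|s\|^2$ with equality at $\omega'=\omega$. Hence $K'(\omega)=\|s\|^2$. At a maximizer of $K(\omega)-\omega M^2$ we obtain $\|s\|=M$, and then $\|a\|=\delta(M)$. \qed

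\subsection*{Proof of Theorem \ref{thm:size}}

Fix $C_0$. Let $A$ be the event that \eqref{eq:checks} holds, $\sum s_t^2\le M^2T$ and $\sum\E_tu_{t+1}^4\le C_0T$. Replace $w_t$ and $u_{t+1}$ by zero from the first $t$ at which $|w_t|>T^{-9/20}$ or $\sum_{j\le t}\E_ju_{j+1}^4>C_0T$. This preserves the martingale property and changes nothing on $A$. Put $\Xi=\sum w_tu_{t+1}$.

On $A$, summation by parts gives $\sum w_t\nabla s_{t+1}=-\sum s_t\nabla w_t$. By the Cauchy--Schwarz inequality, this is at most the second term of \eqref{eq:S}. The same argument with $h$ in place of $w$ gives $\hat m-m=O_p(T^{-1/2})+O(M/\sqrt{nT})$. So $S(w)\le\Xi$ on $A$, outside an event of vanishing probability.

We next show that $[\Xi]=1+o_p(1)$ on $A$. Let $D_t^u$ be $D_t$ computed from $u$ in place of $r$. On $A$ we have $D_t-D_t^u=(2s_{t+L}-s_t-s_{t+2L})/\sqrt{2L}$, so
\[
 \sum w_t^2(D_t-D_t^u)^2\le8M^2T^{1/10}/L\to0 .
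\]
Hence $\sum w_t^2(D_t^u)^2=1+o(1)$ on $A$. Let $v_t=\E_tu_{t+1}^2$ and $\zeta_t=(D_t^u)^2-(2L)^{-1}\sum_{i=0}^{2L-1}v_{t+i}$. Then $\E_t\zeta_t=0$, and $\zeta_t$ is $\F_{t+2L}$-measurable. Burkholder's inequality gives $\sum\E\zeta_t^2\le CT$. Therefore
\[
 \E\Big(\sum w_t^2\zeta_t\Big)^2\le CLT^{-9/5}T\to0 .
\]
Also $\sum v_t\le\sqrt{C_0}\,T$, so on $A$
\[
 \Big|\sum_tw_t^2\frac1{2L}\sum_{i=0}^{2L-1}v_{t+i}-\sum_tw_t^2v_t\Big|\le CL\,T^{-9/20}\,T^{-19/20}\,T\to0 .
\]
This proves the claim.

Now continue the martingale after time $T$ by $2T$ independent symmetric steps $\pm T^{-1/2}$. Let $\Xi'$ be its value when the accumulated conditional variance first reaches one. The conditional fourth moments sum to $O(T^{-4/5})$, so $[\Xi']=1+o(1)$ and $\Xi'\Rightarrow N(0,1)$. The difference $\Xi-\Xi'$ is a martingale sum with conditional variance $|[\Xi]-[\Xi']|$, so it is $o_p(1)$ on $A$. Thus the probability that $A$ occurs and the test rejects has upper limit at most $\alpha$. Letting $C_0\to\infty$ and using \eqref{eq:null2} completes the proof. \qed

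\bigskip
We will use the next two lemmas in the proof of Theorem \ref{thm:env}. Call a process $Y_t$ \emph{slow} if $Y_t$ and $b\nabla Y_t$ are tame. Say that $z_t$ \emph{averages out} if it is tame and $\ell^{-1}\sum_{j=1}^\ell z_{t+j}$ is negligible.

\begin{lemma}\label{lem:avg}
If $Y_t$ is slow and $z_t$ averages out, then
\[
 T^{-1}\sum_{0\le j<T}Y_jz_j\qquad\text{and}\qquad b^{-1}\sum_{0\le j<t}(1-1/b)^{t-1-j}Y_jz_j
\]
are tame and negligible.
\end{lemma}

\begin{proof}
In both sums the deterministic coefficients total at most one, which gives tameness. Cut the sum into blocks of length $\ell$. In each block, replace $Y_j$ and the coefficient by their first values. The resulting error, and the one incomplete block, are $\ell/b$ times a tame variable. What remains is a weighted average of products of tame variables with block averages of $z$.
\end{proof}

\begin{lemma}\label{lem:reg}
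Let Assumption A hold, fix $M'\in[M_0,M]$, and define $a$ and $s$ at $H=H_T(M')$. Put $\xi_{t+1}=\varepsilon_{t+1}+\rho(y_{t+1}-\E_ty_{t+1})$. Then
\begin{equation}\label{eq:dec}
 r_{t+1}=m+a_t+\nabla s_{t+1}+\xi_{t+1}.
\end{equation}
The process $ba_t$ is slow, $s_t$ is tame, and
\begin{equation}\label{eq:lln}
 T^{-1}\sum_{t=1}^Tba_t\approx0,\qquad \sum_{t=1}^Ta_t^2\approx T\delta_T(M')^2,\qquad T^{-1}\sum_{t=1}^Ts_t^2\approx M'^2 .
\end{equation}
Both $\E_t\varepsilon_{t+1}^2-\sigma_T^2$ and $D_t^2-\sigma_T^2$ average out.
\end{lemma}

\begin{proof}
From \eqref{eq:as}, $s_t=-\rho(y_t-Ha_{t-1})$. So the innovation of $s_{t+1}$ is $-\rho(y_{t+1}-\E_ty_{t+1})$, and \eqref{eq:dec} follows from Theorem \ref{thm:dist}. Both $Ha_t$ and $s_t$ are linear combinations of the $y_{t-j}$ whose coefficients have absolute sum at most two. Hence (A3), stationarity and Theorem \ref{thm:dist} give tameness and \eqref{eq:lln}. Slowness follows from $b^2\nabla a_t=-Ts_t/\theta$ and (A2).

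By (A1), $\varepsilon_t^2-\sigma_T^2$ averages out. So does the martingale difference sequence $\varepsilon_{t+1}^2-\E_t\varepsilon_{t+1}^2$, which proves the first averaging claim. By \eqref{eq:dec}, (A3) and Burkholder's inequality, $D_t$ differs from its analogue $D_t^\varepsilon$ by $\sqrt L/b+L^{-1/2}+T^{-\gamma}$ times a tame variable. The variables $(D_t^\varepsilon)^2-(2L)^{-1}\sum_{i=1}^{2L}\varepsilon_{t+i}^2$ are tame and centered, and they are uncorrelated at lags of at least $2L$. Since $L/\ell=O(T^{-1/8})$, they average out. Together with (A1), this proves the second claim.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:env}}

\emph{Part (i).} Fix $M'\in[M_0,M)$ and use the notation of Lemma \ref{lem:reg}. By \eqref{eq:dual},
\[
 0\le T\delta_T(M')^2-T\delta_T(M)^2\le T(M^2-M'^2)/\theta\le C(M-M').
\]
Passing to subsequences, assume that $b\delta_T(M')/\sigma\to\Delta'$. It suffices to prove the bound with $\Delta'$ in place of $\Delta$, and then let $M'\uparrow M$.

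We construct a law in $\Hn(M)$ by tilting away the drift $a_t$ in \eqref{eq:dec}. Put
\[
 \bar\xi_{t+1}=\xi_{t+1}1\{|\xi_{t+1}|\le T^{1/8}\},\quad
 \psi_{t+1}=\bar\xi_{t+1}-\E_t\bar\xi_{t+1},\quad
 v_t=\E_t\xi_{t+1}\psi_{t+1}=\E_t\bar\xi_{t+1}^2 .
\]
Both $\xi-\varepsilon$ and $\psi-\varepsilon$ are $T^{-\gamma}$ times tame variables. The same is then true of $v_t-\E_t\varepsilon_{t+1}^2$ and $\E_t\psi_{t+1}^2-\E_t\varepsilon_{t+1}^2$. Thus $v_t-\sigma_T^2$ and $\E_t\psi_{t+1}^2-\sigma_T^2$ average out. By (A1), we also have $\max_{t<T}1/v_t=O_p(T^\eta)$ for every $\eta>0$.

A tilt of size $a_t/\sigma_T^2$ removes the drift only on average, because $v_t$ fluctuates. We store the remainder in the transitory component. Let $\tilde s_0=0$ and
\[
 \tilde s_{t+1}=(1-1/b)\tilde s_t+a_t(1-v_t/\sigma_T^2),\qquad
 \vartheta_t=\frac{a_t}{\sigma_T^2}+\frac{\tilde s_t}{bv_t}.
\]
Then
\begin{equation}\label{eq:store}
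 a_t-\vartheta_tv_t=\nabla\tilde s_{t+1}.
\end{equation}
By Lemma \ref{lem:avg}, $\tilde s_t$ is tame and negligible. Consequently $\max_t|\vartheta_t|=O_p(T^{-1/2+\eta})$ for every $\eta>0$. Reset $\vartheta_t$ to zero whenever $v_t=0$ or $|\vartheta_t|>T^{-1/4}$. With $P_T$-probability tending to one, no reset occurs. Now $|\vartheta_t\psi_{t+1}|\le2T^{-1/8}$, so for large $T$
\[
 \frac{\rmd Q_T}{\rmd P_T}=\prod_{t=0}^{T-1}(1-\vartheta_t\psi_{t+1})
\]
defines a probability law on $\F_T$.

Since $\E_t\psi_{t+1}^2\le v_t$,
\[
 \sum_t\Big(\frac{\tilde s_t}{bv_t}\Big)^2\E_t\psi_{t+1}^2\le\Big(\max_t\frac1{v_t}\Big)\frac1T\sum_t\tilde s_t^2=o_p(1).
\]
Lemma \ref{lem:avg} and \eqref{eq:lln} give $\sum a_t^2\E_t\psi_{t+1}^2/\sigma_T^4\to\Delta'^2$ in probability. Hence $\sum\vartheta_t^2\E_t\psi_{t+1}^2\to\Delta'^2$. Expanding the logarithm and applying the martingale facts, we obtain under $P_T$
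\[
 \log\frac{\rmd Q_T}{\rmd P_T}=-\sum\vartheta_t\psi_{t+1}-\frac12\sum\vartheta_t^2\psi_{t+1}^2+o_p(1)\Rightarrow N(-\Delta'^2/2,\Delta'^2).
\]

It remains to check that $(Q_T)\in\Hn(M)$. Under $Q_T$, the conditional mean of $\xi_{t+1}$ is $-\vartheta_tv_t$. So $u_{t+1}=\xi_{t+1}+\vartheta_tv_t$ is a $Q_T$-martingale difference, and by \eqref{eq:dec},
\[
 r_{t+1}=m+u_{t+1}+\nabla s'_{t+1},\qquad s'_t=s_t+\sum_{0\le j<t}(a_j-\vartheta_jv_j).
\]
If no reset occurs, then $s'=s+\tilde s$ by \eqref{eq:store}. Hence $T^{-1}\sum s_t'^2\to M'^2<M^2$ in $P_T$-probability. The $Q_T$-conditional fourth moment of $u_{t+1}$ is at most $32\E_t\xi_{t+1}^4$, and the time average of this bound is $O_p(1)$ under $P_T$. By Le Cam's lemmas, both statements also hold under $Q_T$. This gives \eqref{eq:null2}, and the same lemmas give the bound $\Phi(\Delta'-z_\alpha)$.

\medskip
\emph{Part (ii).} Take $M'=M$ and write $w_t=h_ta_t/k_T$, where $k_T=\sigma_Tb\|a_0\|\to\sigma^2\Delta$. The process $bw_t$ is slow, so the last two conditions in \eqref{eq:checks} hold with probability tending to one. The taper differs from one at only $O(n)$ times in the sample. Lemmas \ref{lem:avg} and \ref{lem:reg} therefore give
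\[
 \sum w_t^2D_t^2\approx1,\qquad \sum w_t^2\E_t\xi_{t+1}^2\approx1,\qquad b^{-1}\sum w_t\approx0 .
\]
So the first condition in \eqref{eq:checks} also holds with probability tending to one, and $\sum w_t\xi_{t+1}\Rightarrow N(0,1)$. By \eqref{eq:dec} and summation by parts, $b(\hat m-m)$ is tame. Thus both terms of $S(w)$ that involve $\sum w_t$ are $o_p(1)$, and
\[
 S(w)=\sum w_t\xi_{t+1}+\sum w_ta_t-\sum s_t\nabla w_t-M\Big\{T\sum(\nabla w_t)^2\Big\}^{1/2}+o_p(1).
\]
By \eqref{eq:lln}, $\sum w_ta_t\to\Delta$. Next, $T\nabla w_t$ is tame, and it equals $-Ts_t/(\theta k_T)$ except at $O(n)$ times. By \eqref{eq:lln} again, both $-\sum s_t\nabla w_t$ and $M\{T\sum(\nabla w_t)^2\}^{1/2}$ equal $TM^2/(\theta k_T)+o_p(1)$. They cancel, and $S(w)\Rightarrow N(\Delta,1)$. \qed

\subsection*{Proof of Corollary \ref{cor:ar}}

Here $y_t=Hg_t/\{1+(H-1)/(\tau b)\}$. With $H=\eta b$, the expression maximized in \eqref{eq:dual}, multiplied by $T$, converges locally uniformly to $G^2(1+\eta/\tau)^{-2}-M^2\eta^{-2}$. This function has a unique maximum, at $1+\tau/\eta=(G\tau/M)^{2/3}$, with value $M^2\tau/\eta^3>0$. Uniformly in large $T$, the expression is negative for small $\eta$ and at most $C\eta^{-2}$ for large $\eta$. The same holds for $M'\in[M/2,M]$. This gives (A2) and the two formulas. The process $y_t$ is Gaussian, its autocovariances are $O(\rme^{-|k|/(\tau b)})$, and its innovation variance is $O(1/b)$. Isserlis' formula gives (A3), and (A1) is immediate. \qed

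\bigskip
For Theorem \ref{thm:cox} we need a Gaussian approximation. Let $0<d<\frac12$, and let $\mu$ be bounded. Define
\[
 \chi(u)=\mathrm B(d,1-2d)^{-1/2}u^{d-1}1\{u>0\},\qquad\text{so that}\qquad \int\chi(v)\chi(v+u)\,\rmd v=|u|^{2d-1},
\]
where $\mathrm B$ is the beta function. The autocovariance of $Z$ is asymptotic to $c_Zu^{2d-1}$, with $c_Z=d(2d+1)c^{2d-1}$. By the Mandelbrot--Van Ness representation, $Z(t)=\int k_Z(t-u)\,\rmd W(u)$. Here $W$ is a Brownian motion whose increments up to $t$ generate those of $B$ up to $ct$, and $k_Z(u)$ is a multiple of $u_+^d-(u-1/c)_+^d$. Thus $k_Z(u)=\sqrt{c_Z}\,\chi(u)+O(u^{d-2})$ as $u\to\infty$.

Put $\Lambda_t=\lambda\int_{t-1}^t\rme^{Z(u)}\rmd u$ and $x_t=r_t^2$. Given $W$, the returns are independent, with mean $\mu\Lambda_t$ and variance $(\mu^2+\sigma_e^2)\Lambda_t$.

\begin{lemma}\label{lem:gauss}
Let $p\ge1$ and $A\ge1$. Suppose that $|f(u)|\le A\rme^{-|u|/A}$ and that $f$ has total variation at most $A$. Put $G_t(f)=p^{-1/2}\int(f*\chi)((t-u)/p)\,\rmd W(u)$. There is $\gamma>0$ such that, for $U\in\{\Lambda,x\}$ and every $q$,
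\[
 \Big\|p^{-1/2-d}\sum_jf(j/p)(U_{t-j}-\E U_0)-c_UG_t(f)\Big\|_q\le C_qA^Cp^{-\gamma}.
\]
Here $c_\Lambda=\bar\lambda\sqrt{c_Z}$, and $c_x$ is bounded away from zero and infinity. If $\tilde f$ is another such function, the averages of $G_t(f)$ and of $G_t(f)G_{t-j}(\tilde f)$ over $k\ge p$ consecutive values of $t$ have variance at most $CA^C(p/k)^{1-2d}$, uniformly in $j$.
\end{lemma}

\begin{proof}
We omit powers of $A$ and bound the sums before normalization. The variables $x_t-\E[x_t\mid W]$ are martingale differences, so they contribute $O(p^{1/2})$ in every $L^q$. Since $\E[x_t\mid W]=(\mu^2+\sigma_e^2)\Lambda_t+\mu^2\Lambda_t^2$, it remains to treat $U=\Lambda$ and $U=\Lambda^2$.

In both cases $U_t$ is a mixture of variables $\rme^Y$, where $Y$ is a sum of at most two values of $Z$ on $[t-1,t]$. For two such sums at times $i$ and $j$, and for $\nu\ge2$, we have $|\cov(Y,Y')|^\nu\le C4^\nu(1+|i-j|)^{4d-2}$. So the component of the weighted sum in the Wiener chaos of order $\nu$ has variance at most
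\[
 \frac{C4^\nu}{\nu!}\sum_{i,j}|f(i/p)f(j/p)|(1+|i-j|)^{4d-2}\le\frac{C4^\nu}{\nu!}\,p^{1+2d-2\gamma},
\]
provided that $2\gamma<\min(2d,1-2d)$. On this chaos, $\|\cdot\|_q\le(q-1)^{\nu/2}\|\cdot\|_2$ for $q\ge2$ (Janson 1997, Chapter 5). Summing over $\nu\ge2$ gives $O(p^{1/2+d-\gamma})$.

The first chaos component of $U_t$ is an integral of $Z$ over $[t-1,t]$ against a bounded positive function. Its moving average kernel is therefore $c_U\int_0^1\chi(u-v)\,\rmd v+O((1+|u|)^{d-2})$, with $c_U>0$ and $c_\Lambda$ as stated. The remainder generates a Gaussian sequence with summable covariances, which contributes $O(p^{1/2})$. After normalization, the main term is exactly $c_UG_t(f_p)$, where $f_p(u)=f(\lfloor pu\rfloor/p)$. Now
\[
 \cov\big(G_t(f),G_{t-j}(\tilde f)\big)=\iint f(u)\tilde f(v)\,|j/p+v-u|^{2d-1}\,\rmd u\,\rmd v .
\]
As $\int|f-f_p|\le A/p$, this gives $\var\,G_t(f-f_p)=O(1/p)$, which proves the first claim. The displayed covariance is $O((1+|j|/p)^{2d-1})$, so the second claim follows from Isserlis' formula.
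\end{proof}

\subsection*{Proof of Theorem \ref{thm:cox}}

Put $\beta_T=\mu_Tc_\Lambda b^{1/2+d}$. In parts (i) and (ii) this is a constant, which we denote by $\beta$.

\medskip
\emph{Step 1: the function $V$.} For $\eta>0$, let $\varphi_\eta(u)=\eta^{-1}\int_0^\infty\rme^{-v/\eta}\chi(u+v)\,\rmd v$. Then $\varphi_\eta-\eta\varphi_\eta'=\chi$, and $\varphi_1=f_0*\chi$ with $f_0(u)=\rme^u1\{u<0\}$. We have
\[
 \int_{-\infty}^\infty\varphi_1^2=\int_0^\infty\!\!\int_0^\infty\rme^{-u-v}|u-v|^{2d-1}\rmd u\,\rmd v=\Gamma(2d),
\]
\[
 \int_{-\infty}^0\varphi_1^2=\frac{\Gamma(d)^2}{2\mathrm B(d,1-2d)}=\Gamma(2d)\cos\pi d ,
\]
the last step by the reflection formula. By scaling,
\begin{equation}\label{eq:Kd}
 \int_0^\infty\varphi_\eta^2=K_d\,\eta^{2d-1},\qquad K_d=\Gamma(2d)(1-\cos\pi d).
\end{equation}

In our model $y_t=\mu\E_t\sum_{k\ge0}\rho^k(\Lambda_{t+1+k}-\bar\lambda)$. On functionals of $W$, the operator $\E_t$ is conditional expectation given the past of $W$. For $H\ge2$, apply Lemma \ref{lem:gauss} with $p=H$ and $f(u)=\rho^{-Hu-1}1\{u<0\}$. This gives
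\begin{equation}\label{eq:y}
 y_t=\mu c_\Lambda H^{1/2+d}\Big\{H^{-1/2}\int_{-\infty}^t(f*\chi)\Big(\frac{t-u}H\Big)\rmd W(u)+O(H^{-\gamma})\Big\},
\end{equation}
with the error measured in any $L^q$. As $H\to\infty$, $f\to f_0$ boundedly and in $L^1$. Hence $V(H)\sim\mu^2c_\Lambda^2K_dH^{1+2d}$, and $V(H)\le C\mu^2H^{1+2d}$ for all $H>1$.

\medskip
\emph{Step 2: proof of (i).} With $H=\eta b$, the expression maximized in \eqref{eq:dual}, multiplied by $T$, converges locally uniformly to
\begin{equation}\label{eq:obj}
 \beta^2K_d\,\eta^{2d-1}-M^2\eta^{-2}.
\end{equation}
It is also bounded above by $C\eta^{2d-1}-M^2\eta^{-2}$. The function \eqref{eq:obj} has a unique maximum, at the solution of
\[
 \beta^2K_d\,\eta^{1+2d}=\frac{2M^2}{1-2d},\qquad\text{with value}\qquad \frac{1+2d}{1-2d}\,\frac{M^2}{\eta^2}.
\]
The same holds uniformly for $M'\in[M/2,M]$, which gives (A2). Note that
\[
 c_\Lambda^2K_d=\tfrac12\bar\lambda^2c^{2d-1}\Gamma(2d+2)(1-\cos\pi d).
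\]
So for $\mu_T=\varkappa\mu_T^*$ the maximizer is $\eta=\varkappa^{-2/(1+2d)}H_T^*/b$, and the maximum is $\varkappa^{4/(1+2d)}\sigma^2\Delta^2$.

The kernel in \eqref{eq:y} satisfies $0\le(f*\chi)(u)\le C(1+u)^{d-1}$ for $u>0$. So the Gaussian term in braces has innovation variance $O(1/H)$ and autocovariances $O((1+|j|/H)^{2d-1})$. Isserlis' formula gives (A3).

For (A1), note that $\E_0\varepsilon_1^2\ge\sigma_e^2\E_0\Lambda_1$, which has all negative moments by Jensen's inequality. Also $\varepsilon_t-(r_t-\mu\Lambda_t)$ is $O(\mu_T)$ in every $L^q$. The variables $(r_t-\mu\Lambda_t)^2-(\mu^2+\sigma_e^2)\Lambda_t$ are martingale differences, and the average of $L$ consecutive $\Lambda_t$ has variance $O(L^{2d-1})$. Thus (A1) holds with $\sigma^2=\bar\lambda\sigma_e^2$. Part (i) now follows from Theorem \ref{thm:env}.

\medskip
\emph{Step 3: a nearly optimal filter.} For $F\in C_c^\infty(0,\infty)$, let $k=F'*\chi$ and
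\[
 J_0=\|k\|,\qquad J_1=\|k'\|,\qquad \cC=\int_0^\infty k\chi .
\]
Since $k(0)=0$, integration by parts gives, for every $\eta>0$,
\begin{equation}\label{eq:ibp}
 J_0^2+\eta^2J_1^2=\|k+\eta k'\|^2,\qquad \cC=\int_0^\infty(k+\eta k')\varphi_\eta .
\end{equation}
We claim that if $\varkappa>1$, then some $F_i$ satisfies
\begin{equation}\label{eq:good}
 \beta\,\cC>MJ_1+\Delta\sigma J_0 .
\end{equation}
Let $\eta$ maximize \eqref{eq:obj}, and write $K=K_d\eta^{2d-1}$. Then $\beta^2K-M^2/\eta^2>\sigma^2\Delta^2$. Consider first the solution of $k+\eta k'=\varphi_\eta$ on $(0,\infty)$ with $k(0)=0$. By \eqref{eq:Kd} and \eqref{eq:ibp}, it has $J_0^2+\eta^2J_1^2=\cC=K$. By the Cauchy--Schwarz inequality,
\[
 MJ_1+\Delta\sigma J_0\le(M^2/\eta^2+\sigma^2\Delta^2)^{1/2}K^{1/2}<\beta K .
\]
So this $k$ satisfies \eqref{eq:good}. By \eqref{eq:ibp}, the quantities $J_0$, $J_1$ and $\cC$ are continuous functions of $k+\eta k'\in L^2(0,\infty)$. It is therefore enough to approximate $\varphi_\eta$ in this space by the functions $k+\eta k'$ that arise from the $F_i$.

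The Laplace transform of $k+\eta k'$ is a constant multiple of $(1+\eta z)z^{1-d}\hat F(z)$. So $F\mapsto k+\eta k'$ is continuous for the norm $\|F\|+\|F''\|$. For $\epsilon>0$, put
\[
 \hat F(z)=\frac{\hat\varphi_\eta(z)}{(1+\eta z)(z+\epsilon)^{1-d}(1+\epsilon z)},\qquad \hat\varphi_\eta(z)=\int_0^\infty\rme^{-zu}\varphi_\eta(u)\,\rmd u .
\]
By the Paley--Wiener theorem, this $F$ vanishes on the negative half-line and has two derivatives in $L^2(\mathbb R)$. It is thus a limit of functions $F_i$. By dominated convergence, $(1+\eta z)z^{1-d}\hat F(z)\to\hat\varphi_\eta(z)$ in $L^2$ on the imaginary axis as $\epsilon\to0$. This proves the claim. In particular, some $F_i$ has $\cC>0$.

\medskip
\emph{Step 4: sample moments.} In this step $\mu_T$ is any bounded sequence. All bounds are uniform over $F\in\mathcal D_T$. As there are at most $\log T$ filters, they also hold for the selected one.

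By Plancherel's identity, $J_0^2$ is a constant multiple of $\int|\omega|^{2-2d}|\hat F(\mathrm i\omega)|^2\rmd\omega$. Since $|\hat F(\mathrm i\omega)|^2\le\|F\|^2\log T$, at least half of the mass of $|\hat F(\mathrm i\omega)|^2$ lies in $|\omega|\ge1/\log T$. Hence $1/J_0\le C(\log T)^2$.

Let $\varpi=c_xb^{d-1/2}$. The coefficients of $X_t$ sum to zero, so $x$ may be centered. Taylor's formula and Lemma \ref{lem:gauss} with $p=b$ show that $X_t/\varpi$ is slow, with $X_t/\varpi\approx G_t(F')$ and $b\nabla X_t/\varpi\approx G_t(F'')$. Therefore
\begin{equation}\label{eq:J}
 \frac{\hat J_0^2}{\varpi^2}\approx\frac{\sum h_t^2X_t^2}{T\varpi^2}\approx J_0^2,\qquad
 \frac{\hat J_1^2}{\varpi^2}\approx\frac{\sum\{\nabla(hX)_t\}^2}{\varpi^2}\approx J_1^2 .
\end{equation}
Moreover, $X_t$ is the first difference of $\sum_jF((j+1)/b)(x_{t-j}-\E x_0)$. So $n\langle X_t\rangle$ and $\sum h_tX_t$ are $b\varpi$ times tame variables.

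For $U\in\{\Lambda,x\}$, let $Y_t=\sum_{i\ge1}\rme^{-i/b}(U_{t+i}-\E U_0)$. Then $U_{t+1}-\E U_0=\rme^{1/b}Y_t-Y_{t+1}$. Up to two boundary terms of the form $X_tY_{t+1}$,
\[
 \sum_tX_t(U_{t+1}-\E U_0)=\sum_tY_t(\rme^{1/b}X_t-X_{t-1}).
\]
Divide by $\varpi c_Ub^{d-1/2}$. The boundary terms become $b$ times tame variables. By Lemma \ref{lem:gauss}, each summand on the right becomes $G_t(f_0)G_t(F'+F'')$ plus a negligible error, and this product has mean $\cC$ by \eqref{eq:ibp}. Inserting the taper changes only $O(n)$ summands, each by a tame amount. The term $\E x_0\langle X_t\rangle/\varpi^2$ is $b/(n\varpi)=O(T^{-d/2})$ times a tame variable. Hence
\begin{equation}\label{eq:C}
 \frac{\hat\cC}{\varpi^2}\approx\cC,\qquad \frac{\sum h_tX_t(\Lambda_{t+1}-\bar\lambda)}{T\varpi c_\Lambda b^{d-1/2}}\approx\cC .
\end{equation}

Finally, let $\bar\sigma^2=\E D_0^2$, and let $D_t^\Lambda$ be $D_t$ computed from $\Lambda$. Given $W$, the sequence $D_t$ is $2L$-dependent, and
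\[
 \E[D_t^2\mid W]=\mu^2(D_t^\Lambda)^2+(\mu^2+\sigma_e^2)\frac1{2L}\sum_{i=1}^{2L}\Lambda_{t+i}.
\]
Apply Lemma \ref{lem:gauss} to $D^\Lambda_t$, with $p=L$, $f=1_{[-1,0)}-1_{[-2,-1)}$ and averages of length $\ell$. It shows that $\bar\sigma^2$ has exact order $1+\mu^2L^{2d}$ and that $D_t^2/\bar\sigma^2-1$ averages out. Thus $\hat\sigma^2/\bar\sigma^2\approx1$. By Lemma \ref{lem:avg} and \eqref{eq:J}, $\sum\hat w_t^2D_t^2=1+O_p(T^{-\gamma})$. Since $X_t/\varpi$ is slow, all conditions in \eqref{eq:checks} hold with probability tending to one.

\medskip
\emph{Step 5: proof of (ii) and (iii).} The sum $\Xi=\sum\hat w_t(r_{t+1}-\mu\Lambda_{t+1})$ is a martingale sum for the filtration $\F_t\vee\sigma(W)$. By Lemma \ref{lem:avg} and \eqref{eq:J},
\[
 [\Xi]=(\mu^2+\sigma_e^2)\bar\lambda/\bar\sigma^2+o_p(1)\le1+o_p(1).
\]
So $\Xi=O_p(1)$. In case (ii), $\bar\sigma\to\sigma$ and the conditional fourth moments sum to $o_p(1)$, so $\Xi\Rightarrow N(0,1)$.

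By Step 4, $\sum\hat w_t=O_p((\log T)^C)$. Also $\hat m-\mu\bar\lambda=O_p(T^{d-1/2})$. The terms of $S(\hat w)$ that involve $\sum\hat w_t$ are therefore $o_p(1)$. From \eqref{eq:J} and \eqref{eq:C}, evaluated at the selected filter,
\[
 S(\hat w)=\Xi+\frac{\beta_T\hat\cC/\varpi-M\hat J_1}{\hat\sigma\hat J_0}+O_p\Big(\frac{\beta_T}{\bar\sigma T^{\gamma}}\Big)+o_p(1).
\]
Let $\Pi=\max_{F\in\mathcal D_T}\hat\cC/\{\varpi(M\hat J_1+\Delta\hat\sigma\hat J_0)\}$. The selected filter attains this maximum. So, on the event $\beta_T\Pi\ge1$,
\begin{equation}\label{eq:final}
 S(\hat w)\ge\Xi+\beta_T\Pi\Delta-O_p\Big(\frac{\beta_T}{\bar\sigma T^{\gamma}}\Big)-o_p(1).
\end{equation}

In case (ii), the filter in \eqref{eq:good} belongs to $\mathcal D_T$ for large $T$. Hence $\beta\Pi>1$ with probability tending to one, and \eqref{eq:final} gives $S(\hat w)\ge\Xi+\Delta-o_p(1)$. This proves (ii).

In case (iii), comparison with a fixed filter having $\cC>0$ gives $\Pi\ge C^{-1}/(M+\bar\sigma)$ with probability tending to one. We have $\bar\sigma\le C(1+\mu L^d)$ and $\beta_T/(\mu L^d)\to\infty$. The hypothesis therefore gives $\beta_T/(M+\bar\sigma)\to\infty$, so $\beta_T\Pi\to\infty$ in probability. Since $(M+\bar\sigma)/\bar\sigma\le C\log T$, the error terms in \eqref{eq:final} are $o_p(\beta_T\Pi)$. Thus $S(\hat w)\to\infty$ in probability. \qed

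\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, T.\,B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86.

Bandi, F.\,M. and Perron, B. (2008). Long-run risk-return trade-offs. \emph{J. Econometrics} 143.

Bayraktar, E., Deng, S., Huang, D. and Norgilas, D. (2026). Price-impact martingale optimal transport. arXiv:2611.17247.

Beveridge, S. and Nelson, C.\,R. (1981). A new approach to decomposition of economic time series into permanent and transitory components. \emph{J. Monetary Economics} 7.

Boudoukh, J., Richardson, M. and Whitelaw, R.\,F. (2008). The myth of long-horizon predictability. \emph{Rev. Financial Studies} 21.

Campbell, J.\,Y. (2001). Why long horizons? A study of power against persistent alternatives. \emph{J. Empirical Finance} 8.

Campbell, J.\,Y. and Shiller, R.\,J. (1988). Stock prices, earnings, and expected dividends. \emph{J. Finance} 43.

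Donoho, D.\,L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Elliott, G., M\"uller, U.\,K. and Watson, M.\,W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83.

Fama, E.\,F. and French, K.\,R. (1988). Permanent and temporary components of stock prices. \emph{J. Political Economy} 96.

Faust, J. (1992). When are variance ratio tests for serial dependence optimal? \emph{Econometrica} 60.

G\^arleanu, N. and Pedersen, L.\,H. (2013). Dynamic trading with predictable returns and transaction costs. \emph{J. Finance} 68.

Gordin, M.\,I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10.

Hall, P. and Heyde, C.\,C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hasbrouck, J. (1993). Assessing the quality of a security market: a new approach to transaction-cost measurement. \emph{Rev. Financial Studies} 6.

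Hodrick, R.\,J. (1992). Dividend yields and expected stock returns: alternative procedures for inference and measurement. \emph{Rev. Financial Studies} 5.

Hsieh, M.-C., Hurvich, C. and Soulier, P. (2022). Long-horizon return predictability from realized volatility in pure-jump point processes. arXiv:2202.00793.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Jansson, M. and Moreira, M.\,J. (2006). Optimal inference in regression models with nearly integrated regressors. \emph{Econometrica} 74.

Jouini, E. and Kallal, H. (1995). Martingales and arbitrage in securities markets with transaction costs. \emph{J. Economic Theory} 66.

Kania, L., Manole, T., Wasserman, L. and Balakrishnan, S. (2025). Testing imprecise hypotheses. arXiv:2510.20717.

Kipnis, C. and Varadhan, S.\,R.\,S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104.

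Lai, T.\,L. and Siegmund, D. (1983). Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.} 11.

Mark, N.\,C. and Sul, D. (2004). The use of predictive regressions at alternative horizons in finance and economics. NBER Technical Working Paper 298.

Sizova, N. (2013). Long-horizon return regressions with historical volatility and other long-memory variables. \emph{J. Business \& Economic Statistics} 31.

Stambaugh, R.\,F. (1999). Predictive regressions. \emph{J. Financial Economics} 54.

Summers, L.\,H. (1986). Does the stock market rationally reflect fundamental values? \emph{J. Finance} 41.

Valkanov, R. (2003). Long-horizon regressions: theoretical results and applications. \emph{J. Financial Economics} 68.

van der Vaart, A.\,W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Werker, B.\,J.\,M. and Zhou, B. (2022). Semiparametric testing with highly persistent predictors. \emph{J. Econometrics} 227.

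Xu, K.-L. (2020). Testing for multiple-horizon predictability: direct regression based versus implication based. \emph{Rev. Financial Studies} 33.
\par}

\end{document}
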